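\documentclass[10pt, oneside, reqno]{amsproc}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\conv}{conv}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{erdostheorem}{Erd\H{o}s's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Steiner minimal stars in normed spaces]{A short proof of Swanepoel's
theorem on the degrees of Steiner minimal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel (2007) proved that in the norm with unit ball
$\conv([0,1]^n\cup[-1,0]^n)$, the largest degree of a given point in a Steiner
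minimal tree is $\binom{n+2}{\lfloor(n+2)/2\rfloor}$.
We give a short, elementary proof of this theorem, including the description of
all minimal stars and the case of equality.
One explicit calibration replaces the convex analysis and the induction over tree
topologies.
The method also yields a Steiner point of degree $17$ in dimension $4$, above the
bound $2^n$ conjectured by Morgan.
Independently of this, we give a brief derivation of Swanepoel's characterization
of minimal stars in arbitrary norms.
\end{abstract}

\maketitle

\section{Introduction}
Shortest networks in normed planes were considered by Cockayne \cite{Cockayne},
and in higher dimensions by Cieslik \cite{Cieslik} and Morgan \cite{Morgan}.
A basic question is how many edges can meet at a vertex;
\cite[\S6.2]{Survey} is a survey.

Let $N$ be a finite subset of an $n$-dimensional real normed space $\M=\M^n$ with
origin $o$.
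A tree whose vertices lie in $\M$ and include $N$ is a \emph{Steiner tree} of $N$.
It is a \emph{Steiner minimal tree} (SMT) if the sum of $\norm{x-y}$ over its
edges $xy$ is as small as possible.
Its vertices in $N$ are \emph{given points}, and the others are
\emph{Steiner points}.
We write $d(\M)$ and $s(\M)$ for the largest degree that a given point,
respectively a Steiner point, can have in an SMT.
The \emph{star} on distinct non-zero points $p_1,\dots,p_k$ is the tree with edges
$op_1,\dots,op_k$.

Let $\M_Z^n$ be the space with unit ball $\conv([0,1]^n\cup[-1,0]^n)$.
Cieslik \cite[Conjecture~4.3.6]{Cieslik} conjectured that
$d(\M^n)\leq 2^{n+1}-2$, with equality for $\M_Z^n$.
Swanepoel refuted the second assertion for $n\geq3$ by finding the true value.
To state his result we use the model
\[ \M_Z^n=\R^{n+1}/\R\one,\qquad \norm{x}=\max_t x(t)-\min_t x(t),\]
where $\one=(1,\dots,1)$.
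(Taking representatives with $x(n+1)=0$ recovers the unit ball above.)
Let $e_A$ be the indicator vector of $A\subseteq[n+1]:=\{1,\dots,n+1\}$, and let
$\CL_r$ consist of the $\binom{n+2}{r+1}$ subsets of $[n+1]$ of size $r$ or $r+1$.

\begin{theorem}[Swanepoel \cite{Swa}]\label{main}
For all $n\geq2$,
\[ d(\M_Z^n)=\binom{n+2}{\lfloor(n+2)/2\rfloor}.\]
At a given point of this degree the edges have the directions $e_A$, $A\in\CL_r$,
where $r=\lfloor n/2\rfloor$ or $r=\lceil n/2\rceil$.
\end{theorem}

The geometric content of Theorem~\ref{main} is the following criterion.

\begin{theorem}[Swanepoel \cite{Swa}]\label{criterion}
Let $p_1,\dots,p_k$ be distinct non-zero points of $\M_Z^n$.
Let $A_i$ and $B_i$ be the sets of coordinates at which $p_i$ attains its maximum
and its minimum, respectively.
The star on $p_1,\dots,p_k$ is an SMT of $\{o,p_1,\dots,p_k\}$ if and only if
\begin{equation}\label{cond}
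(A_a\cup A_c)\cap(B_b\cup B_d)\neq\emptyset
\quad\text{whenever $a\neq c$ and $b\neq d$.}
\end{equation}
In particular, the star is minimal in this sense if all its substars with at most
four edges are.
\end{theorem}

The proof in \cite{Swa} first uses subdifferentials to characterize minimal stars
in any norm, with one condition for each tree topology.
It then translates these conditions into a non-associative operation on the face
lattice of the dual ball, and analyses that operation by induction.
Martini, Swanepoel and de Wet \cite{MSW} later gave simple arguments for planes
and for a class of spaces in which pairs of edges decide minimality.
As they point out, pairs do not suffice in $\M_Z^n$ when $n\geq3$.
We know of no earlier proof of Theorems~\ref{main} and \ref{criterion} other than
the original one.

Our proof uses neither duality nor induction.
If \eqref{cond} holds, a telescoping sum bounds the length of every competing
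tree.
If it fails, we write down a shorter tree.
The telescoping principle is known (Section~\ref{calibrations}).
The new ingredient is the choice of functions \eqref{potentials} to which it is
applied (Section~\ref{stars}).
Theorem~\ref{main} then follows, as in \cite{Swa}, from a theorem of Erd\H{o}s
(Section~\ref{extremal}).

\medskip
The last two sections are not needed for this proof.
Section~\ref{steinerpoints} concerns the following conjecture, which we take in
the form stated in \cite{Swa, Survey}.

\begin{conjecture}[Morgan \cite{Morgan}]\label{morgan}
Every $n$-dimensional normed space has $s(\M^n)\leq2^n$.
\end{conjecture}

It is shown in \cite{Swa} that $s(\M_Z^n)\geq\binom{n+1}{\lfloor(n+1)/2\rfloor}$.
Our method gives about twice as much, a bound that appears to be new.

\begin{theorem}\label{steiner}
For all $n\geq2$,
$s(\M_Z^n)\geq\binom{n+2}{\lfloor(n+2)/2\rfloor}-\lfloor(n+2)/2\rfloor$.
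\end{theorem}

Thus $s(\M_Z^4)\geq17$ and $s(\M_Z^6)\geq66$, so Conjecture~\ref{morgan} fails in
these two dimensions.
Section~\ref{general} contains a short proof of the characterization in
\cite{Swa} for arbitrary norms.
We do not revisit the separate results of that paper on perturbations of
$\ell_1^n$.

\section{Calibrations}\label{calibrations}
Given functions $f_1,\dots,f_k$ and $I\subseteq[k]$, put
$f_I:=\sum_{i\in I}f_i$.

\begin{lemma}\label{calibration}
Suppose that $f_1,\dots,f_k:\M\to\R$ are such that every $f_I$ is $1$-Lipschitz.
Then each Steiner tree of $\{p_0,p_1,\dots,p_k\}$ has length at least
$\sum_{i=1}^k(f_i(p_i)-f_i(p_0))$.
\end{lemma}
\begin{proof}
Direct the edges away from $p_0$.
For an edge $xy$, let $I(xy)$ be the set of all $i$ such that the path from $p_0$
to $p_i$ uses $xy$.
Telescoping along these paths,
\[ \sum_{i=1}^k\bigl(f_i(p_i)-f_i(p_0)\bigr)
=\sum_{xy}\bigl(f_{I(xy)}(y)-f_{I(xy)}(x)\bigr)\leq\sum_{xy}\norm{y-x}.
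\qedhere\]
\end{proof}

For linear $f_i$ this idea is due to Lawlor and Morgan \cite{LM}.
Marchese and Massaccesi \cite{MM} use non-linear potentials of this kind in the
Euclidean plane.
For graphs the lemma amounts to weak duality for the directed relaxation of the
Steiner problem \cite{Wong}.

The Lipschitz condition will come from a standard property of order-preserving
maps (cf.\ \cite{CT}).

\begin{lemma}\label{lattice}
If $u,v:\R^{n+1}\to\R$ are formed from the coordinate functions by taking maxima
and minima, then $u-v$ is a well-defined $1$-Lipschitz function on $\M_Z^n$.
\end{lemma}
\begin{proof}
Both functions are non-decreasing in each coordinate, and both increase by
$\lambda$ when $\lambda\one$ is added to the argument.
Hence $u(y)-u(x)\leq\max_t(y-x)(t)$ and $v(y)-v(x)\geq\min_t(y-x)(t)$.
Now subtract.
\end{proof}

\section{Minimal stars in $\M_Z^n$}\label{stars}
\begin{proof}[Proof of Theorem~\ref{criterion}]
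We may assume that $k\geq2$.
For $x\in\R^{n+1}$ put
\[ \alpha_i(x):=\min_{t\in A_i}x(t),\qquad \beta_i(x):=\max_{t\in B_i}x(t).\]

$\Leftarrow$:
Let $h:=\max_{a\neq c}\min\{\alpha_a,\alpha_c\}$ be the second largest of
$\alpha_1,\dots,\alpha_k$.
Writing $\lambda^+=\max\{\lambda,0\}$, define
\begin{equation}\label{potentials}
f_i:=(\alpha_i-h)^++(h-\beta_i)^+.
\end{equation}
Then $f_i(o)=0$ and $f_i(p_i)\geq\alpha_i(p_i)-\beta_i(p_i)=\norm{p_i}$.

Fix $x$.
By the definition of $h$, at most one $i$ has $\alpha_i(x)>h(x)$.
Also, at most one $i$ has $\beta_i(x)<h(x)$.
Indeed, for some $a\neq c$ we have $x(t)\geq h(x)$ throughout $A_a\cup A_c$, so by
\eqref{cond} we cannot have $x(t)<h(x)$ throughout $B_b\cup B_d$ with $b\neq d$.
It follows that for every $I\subseteq[k]$,
\[ f_I=\max\bigl(\{h\}\cup\{\alpha_i:i\in I\}\bigr)
-\min\bigl(\{h\}\cup\{\beta_i:i\in I\}\bigr).\]
This is a $1$-Lipschitz function on $\M_Z^n$ by Lemma~\ref{lattice}.
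By Lemma~\ref{calibration}, every Steiner tree of $\{o,p_1,\dots,p_k\}$ has length
at least $\sum_i\norm{p_i}$, the length of the star.

\smallskip
$\Rightarrow$:
Suppose that $Y:=A_a\cup A_c$ misses $B_b\cup B_d$, where $a\neq c$ and $b\neq d$.
If $a=d$ or $b=c$, interchange $b$ and $d$.
Then $\{a,b\}\cap\{c,d\}=\emptyset$.
For fixed $z\in\R^{n+1}$ and all small $\eps>0$, the maximum of $p_i-\eps z$ is
attained in $A_i$ and its minimum in $B_i$, so that
\begin{equation}\label{derivative}
\norm{p_i-\eps z}=\norm{p_i}-\eps\bigl(\alpha_i(z)-\beta_i(z)\bigr).
\end{equation}
We claim that $y:=\eps e_Y$ can be connected to the points $p_i$, $i\in\{a,b\}$,
by edges of total length at most $\sum_{i\in\{a,b\}}\norm{p_i}-\eps$.
\begin{itemize}
\item If $a=b$, use the edge $yp_a$.
By \eqref{derivative} its length is $\norm{p_a}-\eps$.
\item If $a\neq b$, let $z:=e_{A_a}-e_{B_b}$ and join $\eps z$ to $p_a$, $p_b$ and
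$y$.
Here $\alpha_a(z)=1$, $\beta_a(z)\leq0$, $\alpha_b(z)\geq0$ and $\beta_b(z)=-1$.
By \eqref{derivative} the first two edges have total length at most
$\norm{p_a}+\norm{p_b}-2\eps$.
The third has length at most $\eps$, because $e_Y-z$ is the indicator vector of
$(Y\setminus A_a)\cup B_b$.
\end{itemize}
The same holds for $\{c,d\}$.
Replace the edges $op_i$, $i\in\{a,b,c,d\}$, by these two networks together with
the edge $oy$ of length $\eps$.
The result is connected, and is shorter than the star by at least $\eps$.
\end{proof}

The last construction extends the three-dimensional example in the introduction
of \cite{Swa}.
In that paper \eqref{cond} is imposed only when $\{a,b\}\cap\{c,d\}=\emptyset$.
The interchange of $b$ and $d$ above shows that this is the same condition.

\section{Counting chains to prove Theorem~\ref{main}}\label{extremal}
We recall the following classical result \cite{Erdos}, with its usual proof by the
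method of Lubell \cite{Lubell}.

\begin{erdostheorem}
A family $\CF$ of subsets of $[n+1]$ with no chain of three sets has at most
$\binom{n+2}{\lfloor(n+2)/2\rfloor}$ members.
Equality holds only for $\CL_{\lfloor n/2\rfloor}$ and $\CL_{\lceil n/2\rceil}$.
\end{erdostheorem}
\begin{proof}
Let $r=\lfloor n/2\rfloor$.
Give a set $Y$ the weight $1/\binom{n+1}{\card{Y}}$, which is the probability that
it lies on a random maximal chain.
Then $\CF$ has weight at most $2$.
The family $\CL_r$ has weight exactly $2$, and no set outside it is lighter than a
set in it.
Hence $\card{\CF}\leq\card{\CL_r}$.

If equality holds, then $\CF$ also consists of lightest sets, and meets every
maximal chain twice.
For even $n$ this forces $\CF=\CL_r$.
For odd $n$, $\CF$ contains all $(r+1)$-sets, and so it contains exactly one of
$X$ and $Y$ whenever $X\subset Y$, $\card{X}=r$ and $\card{Y}=r+2$.
Two $r$-sets that differ by one exchange lie in a common $(r+2)$-set.
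Therefore $\CF$ contains all $r$-sets or all $(r+2)$-sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the lower bound let $r$ be $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, and let
the $p_i$ be the points $e_A$, $A\in\CL_r$.
Then $B_i$ is the complement of $A_i$, and \eqref{cond} holds because
\[ \card{A_a\cup A_c}\geq r+1>\card{A_b\cap A_d}
\quad\text{for $a\neq c$ and $b\neq d$.}\]

For the upper bound let $o$ be a given point of an SMT, with neighbours
$p_1,\dots,p_k$.
The star on these points is an SMT of $\{o,p_1,\dots,p_k\}$, since otherwise the
whole tree could be shortened.
So \eqref{cond} holds.
Choose any sets $Y_i$ with $A_i\subseteq Y_i\subseteq[n+1]\setminus B_i$.
Then $Y_a\cup Y_c\not\subseteq Y_b\cap Y_d$ for $a\neq c$ and $b\neq d$.
Taking $(a,c,b,d)=(i,j,i,j)$ shows that the $Y_i$ are distinct.
Taking $(a,c,b,d)=(i,j,j,l)$ excludes a chain $Y_i\subset Y_j\subset Y_l$.
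Erd\H{o}s's Theorem now bounds $k$.

If equality holds, then every choice of the $Y_i$ gives an extremal family.
No two extremal families differ by the replacement of a single set, so there is
only one choice.
Thus $A_i\cup B_i=[n+1]$, and $p_i$ is a positive multiple of $e_{Y_i}$ in
$\M_Z^n$, for each $i$.
\end{proof}

\section{Steiner points of large degree}\label{steinerpoints}
We combine Lemma~\ref{calibration} with the fact that a tree needs length $1$ to
leave the unit ball around a given point.
The latter is the idea behind Moore's observation in \cite{GP}; see also
\cite[Theorem~2]{MSW}.

\begin{proof}[Proof of Theorem~\ref{steiner}]
Let $r=\lfloor n/2\rfloor$, fix an $(r+1)$-set $C\subset[n+1]$, and let
$\CF:=\{A\in\CL_r:A\not\subseteq C\}$.
The set $N:=\{e_C\}\cup\{e_A:A\in\CF\}$ consists of $\card{\CL_r}-(r+1)$ unit
vectors.
We show that each Steiner tree of $N$ has length at least $\card{N}$.
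The star on $N$ is then an SMT of $N$ with Steiner point $o$.

For $A\in\CL_r$ put
\[ f_A(x):=\Bigl(\min_{t\in A}x(t)-\max_{t\notin A}x(t)\Bigr)^+,\]
so that $f_A(e_A)=1$.
On the cone $x(1)\geq\dots\geq x(n+1)$ all these functions vanish except for
\[ f_{[r]}(x)=x(r)-x(r+1)\quad\text{and}\quad f_{[r+1]}(x)=x(r+1)-x(r+2).\]
So on this cone any sum $f$ of distinct $f_A$ is zero or a difference of two
coordinates, and likewise for the other orderings of the coordinates.
Every segment splits into finitely many pieces, each within one such cone.
Hence $f$ is $1$-Lipschitz.

Let $D$ be the closed unit ball around $e_C$.
For $A\in\CF$ there exist $t\in A\setminus C$ and $t'\in C\setminus A$, and every
$x\in D$ satisfies $x(t)-x(t')\leq-1+\norm{x-e_C}\leq0$.
Thus $f_A$ vanishes on $D$.

Put $g(x):=\min\{1,\norm{x-e_C}\}$.
If $f$ is a sum of distinct $f_A$ with $A\in\CF$, then $f+g$ equals $g$ on $D$,
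and equals $f+1$ outside the interior of $D$.
So $f+g$ is also $1$-Lipschitz.
We may therefore add $g$ to one of the functions $f_A$, $A\in\CF$, and apply
Lemma~\ref{calibration} with $p_0=e_C$.
Since $g(e_C)=0$ and $g(e_A)=1$, the resulting bound is $\card{\CF}+1=\card{N}$.
\end{proof}

\section{Minimal stars in arbitrary norms}\label{general}
Let $p_1,\dots,p_k$ be distinct non-zero points of any finite-dimensional normed
space $\M$.
Let $B^\ast$ be the unit ball of the dual space $\M^\ast$.
A \emph{parenthesization} of $\{i\}$ is the symbol $i$.
A parenthesization of a larger set $I\subseteq[k]$ is a pair $(Q,R)$ of
parenthesizations of two non-empty sets that partition $I$.
Define
\[ K_i:=\{\fhi\in B^\ast:\fhi(p_i)=\norm{p_i}\},\qquad
K_{(Q,R)}:=(K_Q+K_R)\cap B^\ast.\]

\begin{theorem}[Swanepoel \cite{Swa}]\label{characterization}
The star on $p_1,\dots,p_k$, $k\geq2$, is an SMT
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
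\item of $\{o,p_1,\dots,p_k\}$ if and only if $K_P\neq\emptyset$ for all
parenthesizations $P$ of $[k]$;\label{parta}
\item of $\{p_1,\dots,p_k\}$ if and only if $0\in K_P$ for all parenthesizations
$P$ of $[k]$.\label{partb}
\end{enumerate}
In \eqref{partb} it is enough to consider $P$ of the form $(Q,k)$.
\end{theorem}

As in \cite{Swa}, the argument is convex duality.
It becomes shorter if the length is regarded as a function of the root alone, and
both parts then follow from one identity.

\begin{proof}
A tree of \emph{shape} $i$ with root $x$ is the edge $xp_i$.
A tree of shape $(Q,R)$ with root $x$ is an edge $xy$ together with trees of
shapes $Q$ and $R$ with root $y$.
Edges of length $0$ are allowed.
Define
\[ g_i(x):=\norm{p_i-x}-\norm{p_i},\qquad
g_{(Q,R)}(x):=\inf_y\bigl(\norm{x-y}+g_Q(y)+g_R(y)\bigr).\]
If $P$ is a parenthesization of $I$, then $g_P(x)+\sum_{i\in I}\norm{p_i}$ is the
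infimum of the lengths of the trees of shape $P$ with root $x$.
Each $g_P$ is finite, convex and $1$-Lipschitz, and $g_P(o)\leq0$.

Any Steiner tree of $\{x,p_1,\dots,p_k\}$ can be given a shape with root $x$
without becoming longer.
To do this, attach $x$ and the $p_i$ as new leaves by edges of length $0$, delete
or bypass the other vertices of degree at most $2$, and split the vertices of
degree at least $4$.
Hence minimality in \eqref{parta} means that $g_P(o)\geq0$ for all $P$, and in
\eqref{partb} that $g_P\geq0$ everywhere for all $P$.
In \eqref{partb} a competitor can be given a shape $Q$ on $[k-1]$ with root $p_k$,
and hence the shape $(Q,k)$, so only these $P$ are needed.

By the existence of subgradients \cite[Theorem~23.4]{Rockafellar}, a convex
function $g:\M\to\R$ has $g(o)\geq0$ if and only if $\fhi+g\geq0$ for some
$\fhi\in\M^\ast$.
So it remains to prove that
\begin{equation}\label{identity}
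K_P=\{\fhi\in\M^\ast:\fhi+g_P\geq0\}.
\end{equation}
Note that $\inf_w(\fhi(w)+\norm{w})$ is $0$ for $\fhi\in B^\ast$, and $-\infty$
otherwise.
With $w=x-p_i$ this gives \eqref{identity} for $P=i$.
For $P=(Q,R)$, with $w=x-y$, it shows that $\fhi+g_P\geq0$ if and only if
$\fhi\in B^\ast$ and $\fhi+g_Q+g_R\geq0$.

By induction, the last inequality holds for all $\fhi\in K_Q+K_R$.
For the converse we use a standard proof of the Moreau--Rockafellar sum rule.
If the inequality holds, then
\[ m(z):=\inf_y\bigl(\fhi(y)+g_Q(y+z)+g_R(y)\bigr)\]
is convex with $m(o)\geq0$, and it is finite because $g_Q$ is Lipschitz.
So there is a $\psi\in\M^\ast$ such that
\[ \psi(z)+\fhi(y)+g_Q(y+z)+g_R(y)\geq0\quad\text{for all $y,z\in\M$.}\]
Recall that $g_Q(o),g_R(o)\leq0$.
By induction, setting $y=o$ gives $\psi\in K_Q$, and setting $z=-y$ gives
$\fhi-\psi\in K_R$.
This proves \eqref{identity}.
\end{proof}

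\end{document}
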